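\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof that Contractible $n$-Operads Generate $E_n$-Operads.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\bf Proof. \ }}
\newcommand{\Remark}{\medskip\noindent{\bf Remark. \ }}
\newcommand{\Q}{\hfill$\square$\medskip}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\Des}{\mathrm{Des}_n}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Oper}{\mathrm{Oper}_n}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}^n}
\newcommand{\h}{\mathbf{h}^n}
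\newcommand{\Ht}{\mathbf{H}^n}

\begin{document}
\maketitle

\begin{abstract}
A theorem stated by Batanin in 2003 says that an $E_n$-operad is freely generated, up to homotopy, by an internal $n$-operad. Its content is that the symmetrisation of a cofibrant contractible $n$-operad is equivalent to the little $n$-cube operad.

We give a short proof for all $(n-1)$-terminal $n$-operads, with unpruned trees, nullary operations and unary operations allowed. A finite open cover of configuration space reduces the theorem to the contractibility of an initial module. That module is contractible because it is a retract of a contractible one. Neither compactified configuration spaces nor an additivity theorem are needed.
\end{abstract}

\section{Introduction.}

\subsection{The theorem.}

Stasheff's theory of loop spaces \cite{St} rests on the fact that a contractible nonsymmetric operad becomes an $E_1$-operad after symmetrisation. By an {\it $E_n$-operad} we mean a topological symmetric operad joined by a chain of weak equivalences to the little $n$-cube operad $\Cn$ of \cite{BV,May}.

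In \cite{Bat} Batanin extends this picture to all $n\ge1$, using operads whose arities are trees of height $n$. These are the $(n-1)$-terminal $n$-operads, which we simply call {\it $n$-operads}. Every symmetric operad $C$ has an underlying $n$-operad $\Des C$. The functor $\Des$ has a left adjoint $\Sym$, written $EH_n$ in \cite{Bat}.

Let $F$ be the free $n$-operad monad. Throughout the paper
$$A=B(F,F,1),\qquad P=\Sym A$$
denote the simplicial bar resolution of the terminal $n$-operad and its symmetrisation. Their realisations $|A|$ and $|P|$ are the classifying spaces $B(\Ht)$ and $B(\h)$ of the categorical operads of \cite[Sections 7 and 13]{BEH}. We need this only to match notation.

\begin{defin}[\cite{Bat}] An internal $n$-operad in a topological symmetric operad $C$ is a map $|A|\to\Des C$. The simplicial set of these maps is denoted by $\Oper(C)$.
\end{defin}

We prove the following (see Corollary 3.1.1 and Theorems 4.1--4.3 of \cite{Bat}).

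\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The symmetrisation of a cofibrant contractible topological $n$-operad is a cofibrant $E_n$-operad. In particular $B(\h)$ is one.
\item[(ii)] Every $E_n$-operad $Q$ contains an internal $n$-operad which generates it freely up to homotopy. Precisely, if $Q$ is cofibrant, evaluation on this internal $n$-operad is a homotopy equivalence of Kan complexes
$$\Map(Q,C)\longrightarrow\Oper(C)$$
for every topological symmetric operad $C$. For arbitrary $Q$, the space $\Oper(C)$ is the derived mapping space from $Q$ to $C$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs.}

The difficulty is to find the homotopy type of $P$. In \cite{Bat} it is quoted from a preprint version of \cite{BEH}. The later paper \cite{Sym}, which relates $n$-operads to the Fulton--MacPherson compactification, proves the analogous result for {\it pruned} and for {\it reduced} $n$-operads. It leaves the unpruned case, the one stated in \cite{Bat}, dependent on a conjecture at the end of its Section 3.

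Barwick \cite{Bar} proves an $\infty$-categorical analogue that allows unpruned trees. His route goes through a comparison of two models for $\infty$-operads over an operator category, and through the Boardman--Vogt tensor product and its additivity.

\subsection{The approach of this paper.}

Each simplex of $P$ determines a complete graph with weighted edges. For a tree $T$, let $L_T$ consist of the simplices whose graph is dominated by that of $T$. The proof has two steps.

First, every $L_T$ is contractible (Section \ref{modules}). The collection $L$ is initial among pointed pruned $A$-modules. Since $A$ is cofibrant and contractible, a contractible fibration over $L$ can be made into such a module. This fibration then has a section.

Second, each graph defines a contractible open set of configurations of points in $\mathbb R^n$. The simplices whose open set contains a given configuration form one of the $L_T$. So $P$ has the homotopy type of the configuration spaces, and replacing points by cubes makes the comparison operadic (Section \ref{cubes}).

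Several ingredients are borrowed. The complete graphs, their cells of little cubes, and the contraction of a cell one coordinate at a time go back to Berger \cite{Ber} and to \cite{BFSV}; see \cite{BeMo,Sch} for recent treatments. The tree of a configuration is that of the Fox--Neuwirth decomposition \cite{FN,AH}. Lemma \ref{transfer} is a relative form of the homotopy invariance of algebraic structures \cite{BV}, proved by the method of \cite[Theorem 3.5]{BM}. Lemma \ref{cover} is a special case of \cite[Theorem A.3.1]{HA}. We include proofs of both lemmas. What we add is the retraction argument, and the application of the open cover directly to $P$.

The proof of Theorem \ref{main} ends in Section \ref{cubes}. Section \ref{conseq} derives the statements of \cite{Bat} about iterated monoidal categories and $E_n$-spaces.

\section{Higher operads.}

\subsection{Trees and $n$-operads.}

A {\it tree} $T$ is a chain of order preserving maps of finite, possibly empty, ordinals
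$$T(n)\to\dots\to T(1)\to T(0)=\{\mbox{root}\}.$$
The elements of $T(p)$ are the vertices of height $p$, and $|T|=T(n)$ is the set of {\it tips}. A morphism $\sigma:T\to S$ is a family of maps $T(p)\to S(p)$ which commute with the chains and weakly preserve the order among the children of each vertex. This defines a category $\Omega_n$, whose terminal object is the linear tree $U_n$.

The {\it fibre} $T_s$ of $\sigma$ over $s\in|S|$ is the preimage of the path from the root to $s$. The root, the tips and their ancestors form a subtree $T^\circ\subset T$. We call $T$ {\it pruned} if $T=T^\circ$. Fibres of morphisms between pruned trees need not be pruned.

\begin{defin} An $n$-operad in sets, simplicial sets or compactly generated spaces is a collection of objects $E_T$, one for each tree, with a unit $e\in E_{U_n}$ and a multiplication
$$E_S\times\prod_{s\in|S|}E_{T_s}\to E_T,\qquad (a,(b_s))\mapsto a\circ_\sigma(b_s),$$
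for each $\sigma:T\to S$. We require $e\circ(a)=a=a\circ_{id}(e)$ and, for $\omega:S\to R$,
$$(a\circ_\omega(b_r))\circ_\sigma(c_s)=a\circ_{\omega\sigma}\big(b_r\circ_{\sigma_r}(c_s)\big).$$
Here $\sigma_r:T_r\to S_r$ is the map of fibres over $r\in|R|$.
\end{defin}

We index symmetric operads by finite sets. Such an operad $C$ has a multiplication $\circ_f:C(K)\times\prod_{k}C(f^{-1}k)\to C(I)$ for every map $f:I\to K$. No condition is imposed in arities $0$ and $1$. By definition $(\Des C)_T=C(|T|)$.

Both kinds of operads are algebras over coloured operads. In simplicial sets and in spaces they therefore form model categories, with weak equivalences and fibrations defined in each arity \cite[Theorem 2.1]{BM2}. These are simplicial model categories, the $m$-simplices of $\Map(D,E)$ being the maps $D\to E^{\Delta^m}$. Realisation and $\Sym$ are left Quillen functors. They commute, because their right adjoints do.

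``Contractible'' will always mean weakly contractible. A superscript $(m)$ denotes simplicial degree $m$.

\subsection{The bar construction.}

The free $n$-operad on a collection $X$ consists of the finite expressions defined recursively by
\begin{equation}\label{free}
F(X)_T=\{e\ \mbox{ if }T=U_n\}\ \sqcup\coprod_{\sigma:T\to S}X_S\times\prod_{s\in|S|}F(X)_{T_s}.
\end{equation}
Indeed, define multiplication by $e\circ(c)=c$ and
$$(\omega,x,(b_r))\circ_\sigma(c_s)=\big(\omega\sigma,x,(b_r\circ_{\sigma_r}(c_s))\big).$$
The axioms and the universal property follow by induction on the size of an expression.

The next statement is Theorem 3.1 of \cite{Bat}. We prove it by Quillen's argument for free simplicial objects \cite[II.4]{Qu}.

\begin{pro}\label{bar} If $X$ is a topological $n$-operad whose spaces are cofibrant, then $|B(F,F,X)|\to X$ is a cofibrant replacement. Likewise, the simplicial $n$-operad $A$ is cofibrant and contractible.
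\end{pro}

\Proof The extra degeneracy makes the augmentation a homotopy equivalence in each arity.

The $m$-th term of the bar construction is free on $F^mX$. By (\ref{free}), $F^mX$ is a coproduct, indexed by $F^m1$, of finite products of the spaces $X_S$. Each degeneracy operator is induced by a map $F^{m-1}X\to F^mX$ which inserts the unit of the monad, and this map identifies each summand with a summand. Let $W_m$ be the union of the summands of $F^mX$ missed by all these maps. It is cofibrant. By the Eilenberg--Zilber lemma, $F^mX$ is the coproduct of one copy of $W_k$ for each simplicial surjection $\Delta^m\to\Delta^k$.

A map from the realisation to an $n$-operad $E$ is a family of operad maps $F(F^mX)\to E^{\Delta^m}$ compatible with the simplicial operators. Once these are given below degree $m$, the $m$-th one amounts to an extension of a prescribed map $W_m\times\partial\Delta^m\to E$ over $W_m\times\Delta^m$. So the realisation is built from the initial $n$-operad by successive pushouts along the cofibrations $F(W_m\times\partial\Delta^m)\to F(W_m\times\Delta^m)$. The same argument applies to $A$.
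\Q

\subsection{Complete graphs.}

A {\it graph} on a finite set $I$ is a linear order on $I$ together with a weight in $\{1,\dots,n\}$ for each pair of distinct elements. We write $i<_pj$ if $i<j$ and the pair has weight $p$. Graphs form a symmetric operad $\K$. In $\gamma\circ_f(\delta_k)$, two elements of $f^{-1}k$ are related as in $\delta_k$, and two elements of different fibres are related as their images are in $\gamma$.

Write $\gamma\preceq\gamma'$ if, whenever $i<_pj$ in $\gamma$,
\begin{equation}\label{order}
i<_pj\ \mbox{ in }\gamma',\quad\mbox{or}\quad\{i,j\}\mbox{ has weight less than $p$ in }\gamma'.
\end{equation}
This is a partial order, and multiplication is monotone in all variables.

A tree $T$ gives a graph $\gamma_T$ on the ordinal $|T|$: the weight of two tips is the least height at which their paths from the root differ. This graph depends only on $T^\circ$. The graph of a fibre $T_s$ is the restriction of $\gamma_T$ to $|T_s|$.

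\begin{lemma}\label{graphs} Let $f:|T|\to|S|$ be a map, and let $\delta_s\in\K(f^{-1}s)$ for $s\in|S|$. If $f$ extends to a morphism $\sigma:T\to S$ and $\delta_s\preceq\gamma_{T_s}$ for all $s$, then $\gamma_S\circ_f(\delta_s)\preceq\gamma_T$. If $T$ is pruned, the converse holds and $\sigma$ is unique.
\end{lemma}

\Proof Pairs within a fibre of $f$ give the conditions on the $\delta_s$. The other pairs give the condition
\begin{center}
$(*)$\quad if $f(i)<_pf(j)$, then $i<_pj$ or $\{i,j\}$ has weight less than $p$.
\end{center}
Suppose that $f$ extends to $\sigma$ and $f(i)<_pf(j)$. Then the paths to $i$ and $j$ differ at height $p$. If they agree below that height, their vertices of height $p$ are siblings, whose order $\sigma$ preserves. This gives $(*)$.

Conversely, let $T$ be pruned and assume $(*)$. We have to send the path to each tip $i$ onto the path to $f(i)$, and this determines $\sigma$. It is well defined because, by $(*)$, $f$ does not lower the weight of a pair that it keeps distinct. If it reversed two siblings, we would have tips with $i<_pj$ and $f(j)<_pf(i)$, contrary to $(*)$.
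\Q

Now $A^{(m)}$ is free on the collection $X^{(m)}=F^m1$. By adjunction, $P^{(m)}$ is the free symmetric operad with one generator in $P^{(m)}(|S|)$ for each tree $S$ and each $x\in X^{(m)}_S$. Thus every element of $P^{(m)}(I)$ other than a unit is uniquely of the form
\begin{equation}\label{normal}
x\circ_f(c_s),\qquad x\in X^{(m)}_S,\quad f:I\to|S|,\quad c_s\in P^{(m)}(f^{-1}s).
\end{equation}
Let $g:P^{(m)}\to\K$ be the operad map that sends $x\in X_S^{(m)}$ to $\gamma_S$, and put
$$L_T=\{c\in P(|T|)\ :\ g(c)\preceq\gamma_T\}.$$

By Lemma \ref{graphs} and monotonicity, $L$ is in each degree an $n$-suboperad of $\Des P$. It contains the generators, so it contains the image of the unit $\eta:A\to\Des P$. A simplicial operator $\theta^*$ sends a generator $x\in X_S^{(m)}$ into the image of $A_S$. Hence $g(\theta^*x)\preceq\gamma_S=g(x)$, and by monotonicity
\begin{equation}\label{mono}
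g(\theta^*c)\preceq g(c)\quad\mbox{for every simplex $c$ of $P$.}
\end{equation}
So $L$ is a simplicial $n$-operad, and we have a map $\eta:A\to L$.

\section{Modules over a cofibrant $n$-operad.}\label{modules}

Let $J\subset\Omega_n$ be the subcategory of inclusions $T'\subset T$ of subtrees containing all the tips. In this section a {\it presheaf} is a functor from $J^{op}$ to simplicial sets. We use the injective simplicial model structure on presheaves \cite[A.2.8, A.3.3]{HTT}. Its cofibrations are the monomorphisms and its weak equivalences are objectwise.

Call a presheaf $N$ {\it pruned} if its restriction maps are identities, so that $N_T=N_{T^\circ}$. A map $X\to N$ is then just a family of maps $X_T\to N_T$ indexed by the pruned trees. Checking the lifting property, we see that {\it an objectwise Kan fibration between pruned presheaves is a fibration}.

For a presheaf $X$ and a tree $S$ put
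$$X\langle S\rangle_T=\coprod_{\sigma:T\to S}\ \prod_{s\in|S|}X_{T_s},\qquad \End(X)_S=\Map(X\langle S\rangle,X).$$
Here $X\langle S\rangle$ is a presheaf: along $T'\subset T$ we restrict $\sigma$ to $T'$ and use the inclusions $T'_s\subset T_s$. The functor $X\mapsto X\langle S\rangle$ preserves monomorphisms and weak equivalences.

An element $\phi$ of $\End(X)_S$ is a natural family of operations $\phi_\sigma:\prod_sX_{T_s}\to X_T$. These families form an $n$-operad, with
$$(\phi\circ_\omega(\psi_r))_\sigma=\phi_{\omega\sigma}\circ\prod_r(\psi_r)_{\sigma_r}.$$

\begin{defin} An $A$-module is a presheaf $X$ with a map of $n$-operads $A\to\End(X)$. We write $a_\sigma$ for the operations given by $a\in A_S$.
\end{defin}

Every $n$-operad under $A$ is an $A$-module. Restriction along $\iota:T'\subset T$ is $b\mapsto b\circ_\iota(e)$, and $a_\sigma$ is multiplication by the image of $a$. Naturality and the module axioms are instances of the operad axioms. In particular $\eta:A\to L$ is a map of modules, and $L$ is pruned.

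\begin{lemma}\label{initial} For every pruned $A$-module $N$ and every vertex $\nu\in N_{U_n}$ there is a unique module map $\lambda:L\to N$ with $\lambda(e)=\nu$.
\end{lemma}

\Proof Work first in degree $m$, and let $T$ be pruned. By Lemma \ref{graphs}, the element (\ref{normal}) lies in $L_T$ exactly when $f$ extends to a morphism $\sigma:T\to S$, necessarily unique, and each $c_s$ lies in $L_{T_s}=L_{(T_s)^\circ}$. Recursion on the number of generators in an expression therefore gives a unique map of pruned presheaves with
$$\lambda(e)=\nu,\qquad\lambda(x_\sigma(c_s))=x_\sigma(\lambda c_s)$$
for all generators $x$ and all $\sigma$ with pruned source.

In a pruned module, naturality says that $x_\sigma$ depends only on the restriction of $\sigma$ to $T^\circ$. So the second identity holds for all $\sigma$. The elements of $A^{(m)}$ whose operations commute with $\lambda$ form an $n$-suboperad containing the generators. Hence $\lambda$ is a map of $A^{(m)}$-modules.

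Finally, for a simplicial operator $\theta^*$, both $\theta^*\lambda$ and $\lambda\theta^*$ are $A^{(m)}$-module maps on $L^{(m)}$ sending $e$ to $\nu$. They agree because $e$ generates $L^{(m)}$.
\Q

\begin{lemma}\label{transfer} Suppose that a map of $A$-modules $X\to Y$ factors, as a map of presheaves, into a weak equivalence $X\to N$ and a fibration $N\to Y$. Then $N$ has an $A$-module structure for which $N\to Y$ is a module map.
\end{lemma}

\Proof For presheaves $U,V$ over $Y$ put
$$[U,V]_S=A_S\times_{\Map(U\langle S\rangle,Y)}\Map(U\langle S\rangle,V).$$
An element is an $a\in A_S$ together with operations from $U$ to $V$ which cover those of $a$ on $Y$. Thus $E(U)=[U,U]$ is an $n$-operad over $A$. Its sections are the module structures on $U$ which make $U\to Y$ a module map. For $i:U\to V$ over $Y$, the pairs of operations that commute with $i$ form an $n$-operad
$$E(i)=E(U)\times_{[U,V]}E(V).$$
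The axioms of a simplicial model category give two facts.
\begin{itemize}
\item[(a)] If $V\to V'$ is a fibration or a trivial fibration, so is $[U,V]\to[U,V']$. In particular, $[U,V]\to[U,Y]=A$ is a fibration when $V\to Y$ is one.
\item[(b)] If $U\to U'$ is a trivial cofibration and $V\to Y$ is a fibration, then $[U',V]\to[U,V]$ is a trivial fibration.
\end{itemize}

Factor $X\to N$ as a trivial cofibration $i:X\to M$ followed by a trivial fibration $r:M\to N$. By (b), $E(i)\to E(X)$ is a trivial fibration. Since $A$ is cofibrant, the given section $A\to E(X)$ lifts to $E(i)$. We obtain a section $A\to E(M)$.

Choose a section $j:N\to M$ of $r$. It is a trivial cofibration over $Y$. In the pullback square
$$\begin{array}{ccc}
E(j)&\longrightarrow&E(M)\\
\downarrow&&\downarrow\\
E(N)&\stackrel{j_*}{\longrightarrow}&[N,M]
\end{array}$$
the vertical maps are trivial fibrations by (b). The map $j_*$ is a weak equivalence, since $r_*j_*=id$ and $r_*$ is a trivial fibration by (a). So $E(j)\to E(M)$ is a weak equivalence, and by (a) both objects are fibrant over $A$.

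Its mapping path object over $A$ is an $n$-operad $\tilde E$, with a projection to $E(j)$ and a trivial fibration to $E(M)$, both over $A$. Lift the section $A\to E(M)$ to $\tilde E$. Projecting to $E(j)$ and then to $E(N)$ gives the required section.
\Q

\begin{theorem}\label{contr} The simplicial set $L_T$ is contractible for every tree $T$.
\end{theorem}

\Proof For each pruned $T$, factor $\eta$ as a weak equivalence $A_T\to N_T$ followed by a Kan fibration $N_T\to L_T$. Regard $N$ as a pruned presheaf. We obtain a factorisation $A\to N\to L$ of presheaves. The second map is a fibration. The first is a weak equivalence at every tree, pruned or not, because all $A_T$ and $N_T$ are contractible.

By Lemma \ref{transfer}, $N$ is a pruned $A$-module over $L$. Let $\nu\in N_{U_n}$ be the image of the unit of $A$. Lemma \ref{initial} gives a module map $L\to N$ with $e\mapsto\nu$. By the uniqueness in that lemma, $L\to N\to L$ is the identity. So $L_T$ is a retract of the contractible simplicial set $N_T$.
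\Q

\Remark The recursion in Lemma \ref{initial} also describes the pruned $n$-operad freely generated by $A$. Thus Theorem \ref{contr} is the statement conjectured at the end of \cite[Section 3]{Sym}.

\section{Little cubes and internal $n$-operads.}\label{cubes}

We use two standard facts. The diagonal of a levelwise weak equivalence of bisimplicial sets is a weak equivalence. For open sets $O_1,O_2$ of a space, the inclusion $\Sing O_1\cup\Sing O_2\to\Sing(O_1\cup O_2)$ is a weak equivalence (excision).

\begin{lemma}\label{cover} Let $D$ be a simplicial set and $Y$ a space. Assign to each simplex $c$ of $D$ an open set $V_c\subset Y$, with $V_c\subset V_{\theta^*c}$ and with only finitely many sets occurring. Suppose that $D_y=\{c:y\in V_c\}$ is contractible for every $y\in Y$. Then
$$Z=\{(c,u)\in D\times\Sing Y\ :\ u\mbox{ has image in }V_c\}\longrightarrow\Sing Y$$
is a weak equivalence.
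\end{lemma}

\Proof Let $O$ run through the finite topology generated by the $V_c$, and let $Z(O)$ be the preimage of $\Sing O$. We show by induction on $O$ that $Z(O)\to\Sing O$ is a weak equivalence. The empty set is trivial.

Suppose that $O=O_1\cup O_2$ with both $O_i$ smaller than $O$. Then $Z(O_1)\cup Z(O_2)\to Z(O)$ is a weak equivalence, by excision in each $V_c$ and passage to the diagonal. The claim follows from the gluing lemma and the cases $O_1$, $O_2$, $O_1\cap O_2$.

Otherwise the finite topology has a largest member $O'$ properly contained in $O$. Choose $y\in O\setminus O'$. If $c\in D_y$ then $V_c\supset O$, and if not then $V_c\cap O\subset O'$. Hence
$$Z(O)=Z(O')\cup_{D_y\times\Sing O'}(D_y\times\Sing O).$$
The inclusion $D_y\times\Sing O'\to Z(O')$ is a weak equivalence, by induction and the contractibility of $D_y$. So is its pushout $D_y\times\Sing O\to Z(O)$, and the claim follows.
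\Q

Let $\Conf(I)$ be the space of injections $I\to\mathbb R^n$. Taking centres is a homotopy equivalence $\Cn(I)\to\Conf(I)$ \cite[Theorem 4.8]{May}.

For a configuration $u$ of points or of cubes, let $u_i^p$ be the $p$-th coordinate, or the $p$-th interval, of its $i$-th member. For intervals, $u_i^p<u_j^p$ means that the interior of the first lies to the left of the interior of the second. Given $\gamma\in\K(I)$, define $V(\gamma)\subset\Conf(I)$ and $C(\gamma)\subset\Cn(I)$ by the same condition: whenever $i<_pj$ in $\gamma$,
\begin{equation}\label{cell}
u_i^p<u_j^p,\quad\mbox{or for some $q<p$ one of $u_i^q$, $u_j^q$ is less than the other.}
\end{equation}
The set $V(\gamma)$ is open, and taking centres sends $C(\gamma)$ into $V(\gamma)$. By (\ref{order}), both sets shrink as $\gamma$ increases. Substitution of cubes sends $C(\gamma)\times\prod_kC(\delta_k)$ into $C(\gamma\circ_f(\delta_k))$, because it preserves inequalities between intervals.

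\begin{lemma}\label{cells} The spaces $C(\gamma)$ and $V(\gamma)$ are contractible.
\end{lemma}

\Proof Choose a configuration $z$ arranged along the diagonal in the order of $\gamma$, so that $i<j$ implies $z_i^q<z_j^q$ for all $q$. For $q=n,n-1,\dots,1$ in turn, move all the $u_i^q$ linearly to the $z_i^q$.

Consider a relation $i<_pj$ during stage $q$. If $p>q$, coordinate $p$ already agrees with $z$, so (\ref{cell}) holds. If $p<q$, condition (\ref{cell}) does not involve coordinate $q$. If $p=q$, either the pair is separated in a lower coordinate, which does not move, or $u_i^q<u_j^q$ at both ends of the linear path and hence throughout. So (\ref{cell}) always holds. In particular the points or cubes stay disjoint.
\Q

\begin{pro}\label{compare} Let $D$ be a simplicial symmetric operad with operad maps $g:D^{(m)}\to\K$ such that $g(\theta^*c)\preceq g(c)$. Suppose that $\{c\in D(|T|):g(c)\preceq\gamma_T\}$ is contractible for every tree $T$. Then
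$$Z(D)=\{(c,u)\in D\times\Sing\Cn\ :\ u\mbox{ has image in }C(g(c))\}$$
is a simplicial suboperad of $D\times\Sing\Cn$, and both projections $D\leftarrow Z(D)\to\Sing\Cn$ are weak equivalences.
\end{pro}

\Proof The properties of $C(\gamma)$ listed above show that $Z(D)$ is a simplicial suboperad. Fix an arity $I$, and define $Z'\subset D(I)\times\Sing\Conf(I)$ in the same way from the sets $V(g(c))$. The maps
$$Z(D)(I)\longrightarrow Z'\longrightarrow D(I)$$
are the diagonals of the maps
$$\coprod_{c\in D^{(m)}(I)}\Sing C(g(c))\longrightarrow\coprod_{c\in D^{(m)}(I)}\Sing V(g(c))\longrightarrow D^{(m)}(I).$$
They are weak equivalences by Lemma \ref{cells}. Since taking centres is a homotopy equivalence, it remains to show that $Z'\to\Sing\Conf(I)$ is a weak equivalence.

For $y\in\Conf(I)$, let $T(y)$ be the tree whose vertices of height $p$ are the distinct truncations $(y_i^1,\dots,y_i^p)$, ordered lexicographically. Its set of tips is $I$. In its graph, $i<_pj$ means that $y_i$ and $y_j$ first differ in coordinate $p$ and that $y_i^p<y_j^p$. Comparing (\ref{order}) with (\ref{cell}) gives
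$$y\in V(\gamma)\quad\Longleftrightarrow\quad\gamma\preceq\gamma_{T(y)}.$$
So the simplices $c$ with $y\in V(g(c))$ form a contractible simplicial set, by hypothesis. Lemma \ref{cover} applies.
\Q

\noindent{\bf Proof of Theorem \ref{main}. \ } By (\ref{mono}) and Theorem \ref{contr}, Proposition \ref{compare} applies to $P$. Hence $|P|=\Sym|A|$ is an $E_n$-operad. It is cofibrant by Proposition \ref{bar}. Any other cofibrant contractible topological $n$-operad receives a weak equivalence from $|A|$, and $\Sym$ preserves weak equivalences between cofibrant objects. This proves (i).

Let $Q$ be an $E_n$-operad. Since $|P|$ is cofibrant and every topological operad is fibrant, there is a weak equivalence $|P|\to Q$. Its adjoint $|A|\to\Des Q$ is an internal $n$-operad in $Q$. Since $\Des$ commutes with $(-)^{\Delta^m}$, adjunction gives
$$\Oper(C)=\Map(|A|,\Des C)\cong\Map(|P|,C).$$
This is the derived mapping space from $Q$ to $C$. If $Q$ is cofibrant, then $\Map(Q,C)\to\Map(|P|,C)$ is a weak equivalence of Kan complexes, hence a homotopy equivalence. This proves (ii).
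\Q

\Remark By (i), derived symmetrisation takes contractible $n$-operads to $E_n$-operads, and it reaches each of them up to weak equivalence. Corollary 3.1.2 of \cite{Bat} should be read in this sense. The functor is not full on homotopy categories. A contractible $n$-operad has only the identity endomorphism there, whereas reflection in one coordinate is an automorphism of $\Cn$ which acts nontrivially on the homology of $\Cn(2)$.

\section{Iterated monoidal categories and $E_n$-spaces.}\label{conseq}

\subsection{The operad of $n$-fold monoidal categories.}

Let $\M\subset\K$ be the suboperad generated by the graphs of arities $0$ and $2$, ordered by $\preceq$. By the coherence theorem \cite[Theorem 3.6]{BFSV}, this is the operad of $n$-fold monoidal categories, with $\square_i$ corresponding to weight $n+1-i$. It contains every $\gamma_T$. The canonical functor $\h\to\M$ is $c\mapsto g(c)$ on objects.

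\begin{cor} The canonical map $B(\h)\to B(\M)$ is a weak equivalence. Thus $B(\h)$ is a cofibrant replacement for $B(\M)$.
\end{cor}

\Proof Write the simplices of the nerve $N\M$ as chains $\gamma_0\succeq\dots\succeq\gamma_m$, and let $g$ of such a chain be $\gamma_0$. Proposition \ref{compare} applies to $N\M$, since the graphs in $\M$ below $\gamma_T$ form a poset with a greatest element.

The last face operator of $A$ is induced by $F1\to1$. It sends generators to generators of the same arity, so it preserves $g$. Hence a simplex $c$ of $P$ with vertices $v_0,\dots,v_m$ has $g(c)=g(v_0)$. Applying this and (\ref{mono}) to the edges of $c$ gives $g(v_0)\succeq\dots\succeq g(v_m)$. The canonical map $P\to N\M$ sends $c$ to this chain, so it commutes with $g$. It therefore induces a map $Z(P)\to Z(N\M)$ over $\Sing\Cn$. Now apply Proposition \ref{compare} and two-out-of-three.
\Q

\subsection{Algebras.}

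An algebra of a topological $n$-operad $E$ is a space $Y$ with a map from $E$ to $\Des$ of the endomorphism operad of $Y$. Equivalently, it is an algebra of $\Sym E$.

Theorem 3.2 of \cite{Bat} also involves a globular operad $\mathcal H^n$, whose objects of arity $T$ are strings $T\to\dots\to U_n$ in $\Omega_n$. We first spell out its $(n-1)$-terminal algebras.

Let $\mathcal R$ be the category whose objects are the morphisms $\sigma:T\to S$ of $\Omega_n$. It has one arrow into $\sigma$ for each subtree $S'\subset S$, with source the restriction $\sigma^{-1}S'\to S'$. Simplicial presheaves on $\mathcal R$ have a biclosed monoidal structure
$$(X\otimes X')(\rho)=\coprod_{\rho=\omega\sigma}X(\omega)\times X'(\sigma),$$
whose unit is a point on identity morphisms and is empty elsewhere. Let $\Phi$ be the free monoid monad, and put $G=B(\Phi,\Phi,1)$. Then $G(\sigma)$ is the nerve of the category of strings with composite $\sigma$, whose morphisms compose adjacent arrows and insert identities. Multiplication is concatenation. In particular $|G(T\to U_n)|=B(\mathcal H^n)_T$.

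The functor that sends a presheaf $X$ to the collection $T\mapsto X(T\to U_n)$ has a right adjoint
$$N\mapsto N^\otimes,\qquad N^\otimes(\sigma:T\to S)=\prod_{s\in|S|}N_{T_s}.$$
The left adjoint preserves monomorphisms and weak equivalences. So $(-)^\otimes$ takes (trivial) Kan fibrations to (trivial) fibrations for the injective model structure. If $E$ is an $n$-operad, its multiplication makes $E^\otimes$ a monoid.

An {\it $(n-1)$-terminal $B(\mathcal H^n)$-algebra} is a space $Y$ with maps $B(\mathcal H^n)_T\times Y^{|T|}\to Y$, such that the empty string acts as the identity and concatenation acts by substitution of fibres. In other words, it is a monoid map $G\to E^\otimes$, where $E_T$ is the singular complex of the space of maps $Y^{|T|}\to Y$.

\begin{theorem} The homotopy category of $\Cn$-algebras is equivalent to each of the homotopy categories of $B(\h)$-algebras, of $B(\Ht)$-algebras, and of $(n-1)$-terminal $B(\mathcal H^n)$-algebras.
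\end{theorem}

\Proof Let $A'$ be any cofibrant contractible simplicial $n$-operad. Theorem \ref{main} gives a weak equivalence $\Sym|A'|\to\Cn$. The symmetric groups act freely on $\Cn$, hence on the source, and both operads are $\Sigma$-cofibrant. A weak equivalence of $\Sigma$-cofibrant topological operads induces a Quillen equivalence of their categories of algebras \cite[Theorem 4.4]{BM}. Taking $A'=A$ settles the first two cases.

For the third, let $A'$ be the $n$-operad with a universal monoid map $G\to A'^\otimes$. It is generated by the $G(T\to U_n)$, subject to the relations which make this a monoid map. The algebras of $|A'|$ are then the $(n-1)$-terminal $B(\mathcal H^n)$-algebras. We must show that $A'$ is cofibrant and contractible.

The presheaf $\Phi^m1$ is a coproduct of tensor powers of $1$, and the degeneracies identify summands with summands. So the proof of Proposition \ref{bar} applies to $G$. It shows that each $G(\sigma)$ is contractible, and that $G$ lifts against monoid maps which are trivial fibrations of presheaves. By adjunction, $A'$ is cofibrant.

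Factor each $G(T\to U_n)\to A'_T$ as a weak equivalence to some $N_T$ followed by a Kan fibration. This factors the map of left $G$-modules $G\to A'^\otimes$ as a weak equivalence $G\to N^\otimes$ followed by a fibration $N^\otimes\to A'^\otimes$.

The proof of Lemma \ref{transfer} now applies, with monoids in place of $n$-operads and
$$[U,V]=G\times_{\mathrm{hom}(U,Y)}\mathrm{hom}(U,V),\qquad Y=A'^\otimes.$$
Here $\mathrm{hom}(U,-)$ is right adjoint to $-\otimes U$. That proof used only the lifting property and facts (a) and (b). These two facts hold because a pushout product of monomorphisms for $\otimes$ is a monomorphism, and is a weak equivalence if either factor is. Thus $N^\otimes$ is a $G$-module over $A'^\otimes$.

Such a module structure is the same as a monoid map $G\to\End_0(N)^\otimes$, where
$$\End_0(N)_S=\prod_{\sigma:T\to S}\Map\Big(\prod_{s\in|S|}N_{T_s},\,N_T\Big)$$
is the $n$-operad defined as in Section \ref{modules}, but with no naturality condition. Therefore $A'$ acts on $N$. This action covers the action of $A'$ on itself, since it does so on generators. Let $\nu\in N_{U_n}$ be the image of the empty string; it lies over $e$. Then $a\mapsto a_{id}(\nu,\dots,\nu)$ is a section of $N_T\to A'_T$. So $A'_T$ is a retract of $N_T$ and is contractible.
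\Q

\end{document}
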